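\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Affine buildings and Brownian motion of the Weyl chamber]{Random walks on affine buildings and Brownian motion of the Weyl chamber: the optimal strong approximation}
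\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an irreducible isotropic random walk on the vertices, the chambers or any other simplices of a thick affine building of any irreducible type, and its Doob transform by any positive eigenfunction at the bottom of the spectrum. We couple the radial part of the transformed walk with the Brownian motion of the Weyl chamber, with an error of order $\log n$ up to time $n$. This order is optimal for each of these walks. No moment or symmetry assumption is needed, and the result also covers a class of non-isotropic walks on $p$-adic groups. Convergence in law had been proved by Schapira for a nearest neighbor walk in type $\tilde A_r$. Our proof uses no heat kernel estimate. It rests on a pathwise description of the radial part as a Pitman transform of a horocyclic projection.
\end{abstract}

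\maketitle

\noindent \textbf{A.M.S. classification:} 20E42, 51E24, 60B15, 60F17, 60J10, 60J50.

\section{Introduction}

The Brownian motion of the Weyl chamber, or intrinsic BM, is a Euclidean Brownian motion conditioned to stay forever in a Weyl chamber $\ka_+$. It is the Bessel 3 process in rank one, and the process of eigenvalues of a traceless Hermitian Brownian matrix in type $A_r$. It also arises as a scaling limit in nonpositive curvature. Bougerol and Jeulin \cite{BJ1} found it on hyperbolic spaces and homogeneous trees. Anker, Bougerol and Jeulin \cite{ABJ} then showed that on every symmetric space of noncompact type it is the limit of the radial part of Brownian motion relativized by the ground state.

\vspace{0.2cm}

Schapira \cite[Theorem 6.1]{S} obtained a discrete counterpart in higher rank. He took a distinguished nearest neighbor walk on the vertices of a building of type $\tilde A_r$ (any symmetric nearest neighbor walk when $r=2$) and transformed it by the ground state $F_0$. He proved that the rescaled radial part converges in law to the intrinsic BM starting from $0$. His proof needs the heat kernel estimates of \cite{AST}, and he left open the case of other walks and other types.

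\vspace{0.2cm}

In this paper we treat all irreducible types and all irreducible isotropic walks, and we find the exact rate of convergence. The building may be exotic. The walk may live on simplices of any kind, so the simple random walks on the chambers and on the $1$-skeleton are included, although their Hecke algebras need not be commutative. It may also be a walk on a $p$-adic group whose law is bi-invariant under an arbitrarily small compact open subgroup. Let $(Y_n)$ be its Doob transform by \emph{any} positive eigenfunction whose eigenvalue is the spectral radius, and let $\sigma$ be the vector distance. Our main result, Theorem \ref{main}, gives a constant $\gamma>0$ and a coupling with an intrinsic BM $(I_t)$ such that
$$\pp\Big[\sup_{t\le n}\big|\sigma(Y_0,Y_{[t]})-\gamma I_t\big|>C\log n+u\Big]\le Ce^{-cu}\qquad (n\ge2,\ u\ge0).$$
No moment condition is imposed on the original walk. The theorem also says that, whatever the walk and the coupling, the error is at least of order $\log n$. So the invariance principle holds at the rate $\log N/\sqrt N$ of Koml\'os, Major and Tusn\'ady \cite{KMT}, and not faster.

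The idea is to look at $Y$ from a chamber at infinity, from which it is seen as a centered Euclidean walk. We then move the point of view along a random gallery at infinity, until it becomes opposite to the first one. A martingale argument in a tree shows that each step changes what we see by an elementary Pitman transform, up to a logarithmic error. From the last chamber one sees the radial part.

\vspace{0.2cm}

The representation of the intrinsic BM by Pitman transforms is due to Biane, Bougerol and O'Connell \cite{BBO}. Path transformations of this kind were derived from the geometry of symmetric spaces in \cite{BJ2}, and Bougerol \cite{Bo} obtained Pitman's discrete process from trees whose degree tends to infinity. Here the thickness is fixed and the rank is arbitrary. For isotropic walks on special vertices, Parkinson \cite{Pa3} proved central and local limit theorems, and Trojan \cite{T} obtained heat kernel asymptotics in all types when the range is finite. Walks on the chambers of $\tilde A_2$ buildings are studied in \cite{PS}; see also the survey \cite{Pa4}. We know of no earlier proof of Schapira's invariance principle in other types, nor of any rate. Our random apartment is distributed according to the prouniform measure of Bader, Furman and L\'ecureux \cite{BFL}, extended to all types by Derimay \cite{D}. Our description of the ground states borrows an argument of Furstenberg \cite{F}. For finite range walks on special vertices such a description follows from the Martin compactification of R\'emy and Trojan \cite{RT}. The Euclidean strong approximation we use is that of Bashtova and Shashkin \cite{BS}, and our lower bound follows the idea of the Erd\H os--R\'enyi law \cite{ER}.

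\vspace{0.2cm}

Section \ref{prelim} fixes the notation. In Section \ref{secwalk} we study the walk seen from a chamber at infinity. Section \ref{secapt} contains the combinatorial estimates on random apartments. They are used in Section \ref{secpitman} to prove the Pitman representation. In Section \ref{secground} we describe all ground states. The main theorem is stated and proved in Section \ref{secmain}.

\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means that the ratio of the two sides lies between two such constants.

\vspace{0.2cm}
\noindent\textbf{The root system.} Let $W=W_0\ltimes Q$ be an irreducible affine Weyl group acting on a Euclidean space $\ka$ of dimension $r\ge1$. Here $W_0$ is the stabilizer of $0$ and $Q$ is the lattice of translations. The walls of $W$ divide $\ka$ into alcoves. We normalize all roots to have length one, so $\kR$ is the set of unit normals to the walls. We fix an open Weyl chamber $\ka_+$, with positive roots $\kR^+$, simple roots $\alpha_1,\dots,\alpha_r$ and simple reflections $s_1,\dots,s_r$. We put $\ell=|\kR^+|$ and fix a reduced decomposition $w_0=s_{i_1}\cdots s_{i_\ell}$ of the longest element. Finally $Q^+=Q\cap\overline{\ka_+}$, $\la^*=-w_0\la$, and
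$$\pi(\la)=\prod_{\alpha\in\kR^+}\ps\alpha\la,\qquad \Pi(\la)=\prod_{\alpha\in\kR^+}(1+\ps\alpha\la).$$

\noindent\textbf{The affine building.} Let $\kX$ be a thick, locally finite, regular building of type $W$, with its complete apartment system and its CAT(0) metric $d$ (see \cite{AB,Pa1}). A \emph{chart} is a type preserving isomorphism from $\ka$ onto an apartment. Each wall $H$ has a parameter $q_H\ge2$, invariant under $W$, such that the image of a panel of $H$ by a chart lies in $q_H+1$ chambers. If $H,H'$ are consecutive walls orthogonal to $\alpha$, we set
$$\kappa_\alpha=\frac{\log (q_Hq_{H'})}{2\operatorname{dist}(H,H')},\qquad \eta=\frac12\sum_{\alpha\in\kR^+}\kappa_\alpha\,\alpha .$$
The product of the $q_H$ over the walls contained in a slab of width $t$ orthogonal to $\alpha$ is then $\asymp e^{\kappa_\alpha t}$. Since $s_i$ permutes $\kR^+\smallsetminus\{\alpha_i\}$, we have $2\ps\eta{\alpha_i}=\kappa_{\alpha_i}$. In particular $\eta\in\ka_+$. Also $\eta^*=\eta$.

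The vector distance $\sigma(x,y)\in\overline{\ka_+}$ of two points of $\kX$ is the dominant $W_0$-conjugate of $\iota^{-1}(y)-\iota^{-1}(x)$, for any chart $\iota$ whose image contains both. It is $1$-Lipschitz in each variable, and $\sigma(y,x)=\sigma(x,y)^*$. Let $V$ be the set of vertices having the type of $0$, and fix $o\in V$. The radial part of $x$ is $\overline x=\sigma(o,x)$. For $v\in V$ and $\la\in Q^+$, the sphere $V_\la(v)=\{y\in V:\sigma(v,y)=\la\}$ has cardinality $N_\la\asymp e^{2\ps\eta\la}$.

\vspace{0.2cm}
\noindent\textbf{The boundary.} Let $\Omega$ be the compact space of chambers at infinity, and $[v,\om)$ the closed sector with base $v$ in the class $\om$. The harmonic measure $\nu$ gives mass $1/N_{\overline y}$ to $\{\om:y\in[o,\om)\}$ for each $y\in V$. Let $h_\om:\kX\to\ka$ be the retraction centered at $\om$, normalized as follows: $h_\om(o)=0$, and $h_\om\circ\iota$ is a translation of $Q$ whenever the chart $\iota$ sends $-\ka_+$ to a sector in the class $\om$. It is $1$-Lipschitz, $h_\om(x)$ is locally constant in $\om$, and
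\begin{equation}\label{dom}
\overline x-h_\om(x)\in\R_+\alpha_1+\dots+\R_+\alpha_r .
\end{equation}
Let $v,v',y\in V$. If $y\in[v,\om)$ and $\sigma(v,y)$ is at distance at least $d(v,v')$ from $\partial\ka_+$, then $y\in[v',\om)$ (see \cite[Section 3]{Pa2}), and therefore
\begin{equation}\label{deep}
h_\om(v')-h_\om(v)=\sigma(y,v')-\sigma(y,v).
\end{equation}

We also need Tits' panel trees (see \cite[Chapter 10]{Ro} or \cite[Chapter 11]{We}). Fix a panel at infinity, and identify two sector panels representing it when they share a subpanel. The classes form a tree $T$, whose ends are the chambers $\om$ containing the given panel. The map $\pr:\kX\to T$ which sends $x$ to the class of the sector panel based at $x$ is $1$-Lipschitz. On an apartment having the panel at infinity, it is the orthogonal projection onto a line. There is an index $i$, the type of the panel, such that $\ps{\alpha_i}{h_\om(x)}$ is the Busemann function of the end $\om$ at $\pr(x)$, decreasing toward $\om$. The component of $h_\om(x)$ orthogonal to $\alpha_i$ is the same for all ends $\om$. In rank one, $T=\kX$.

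\vspace{0.2cm}
\noindent\textbf{The Macdonald polynomials.} For $x\in\kX$ and $z\in\ka$ set
$$\Xi_z(x)=\int_\Omega e^{\ps{z-\eta}{h_\om(x)}}\,\nu(d\om).$$
By \cite{Pa2}, for $x\in V_\la(o)$ this is the Macdonald polynomial
$$P_\la(z)=\mathrm{const}\cdot e^{-\ps\eta\la}\sum_{w\in W_0}\mathbf c(wz)e^{\ps\la{wz}},$$
where $\mathbf c=b/\pi$ with $b$ analytic near $0$ and $b(0)\neq0$. Every point of $\kX$ is at bounded distance from $V$. Hence, uniformly in $x\in\kX$, $w\in W_0$ and $|z|\le1$,
\begin{equation}\label{Xi}
\Xi_{wz}(x)\asymp\Xi_z(x),\qquad \Xi_0(x)\asymp e^{-\ps\eta{\overline x}}\,\Pi(\overline x).
\end{equation}
The second estimate is classical (cf.\ \cite{AST}). Indeed $e^{\ps\eta\la}P_\la(0)$ is a multiple of $(b(\partial)\pi)(\la)$, which gives it far from $\partial\ka_+$. It extends up to $\partial\ka_+$ because a bounded displacement of $x$ changes $\Xi_0(x)$ by a bounded factor.

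\vspace{0.2cm}
\noindent\textbf{Invariant random walks.} The state space $E$ is of one of the following two kinds.
\begin{itemize}
\item[(I)] $E$ is the set of all simplices of $\kX$ whose type belongs to a given nonempty family. A state is located at its barycenter. The \emph{position} $\delta(x,y)$ of two simplices is the $W$-orbit of $(\iota^{-1}(x),\iota^{-1}(y))$, for any chart $\iota$ whose image contains both.
\item[(G)] $E=G/U$. Here $G$ is a locally compact group acting continuously and properly on $\kX$, preserving types and transitively on charts, and $U$ is an open subgroup of the stabilizer $G_o$. An example is $G=SL_{r+1}(\Q_p)$. The state $gU$ is located at $go$. For $x,y\in E\sqcup V$, the position $\delta(x,y)$ is the $G$-orbit of $(x,y)$.
\end{itemize}
We apply $d$, $\sigma$ and $h_\om$ to states through their locations. The position $\delta(x,y)$ determines $\delta(y,x)$ and $\sigma(x,y)$. The level sets of $\delta(x,\cdot)$ are called the spheres with center $x$.

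An \emph{invariant random walk} is an irreducible Markov chain $(X_n)$ on $E$ whose kernel $p(x,y)$ depends only on $\delta(x,y)$. In case (I) these are the irreducible isotropic walks. We fix such a walk, and denote by $\pp_x$ its law from $x$, by $A$ its transition operator, and by $\varrho=\limsup p_n(x,x)^{1/n}$ its spectral radius. A \emph{ground state} is a function $f>0$ with $Af=\varrho f$. The \emph{$f$-random walk} is the chain with kernel $p(x,y)f(y)/(\varrho f(x))$.

\vspace{0.2cm}
\noindent\textbf{The Brownian motion of the Weyl chamber.} The intrinsic BM $(I_t)$ is the diffusion with generator $\frac12\Delta+\ps{\nabla\log\pi}{\nabla}$, which we always start from $0$. It has the Brownian scaling property and lies in $\ka_+$ for all $t>0$. For a locally bounded path $g$ in $\ka$, indexed by $\R_+$ or by the nonnegative integers, put
$$\kP_i\,g(t)=g(t)-2\inf_{t'\le t}\ps{\alpha_i}{g(t')}\,\alpha_i,\qquad \kP=\kP_{i_\ell}\circ\dots\circ\kP_{i_1}.$$
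Each $\kP_i$ is $3$-Lipschitz for the uniform norm up to any given time. If $B$ is a standard Brownian motion in $\ka$, then $\kP B$ is an intrinsic BM \cite[Section 5]{BBO}.

\section{The $\phi_\om$-random walks}\label{secwalk}

We attach to each $\om\in\Omega$ a Doob transform under which $h_\om$ becomes a centered random walk with finitely many internal states. The next lemma gathers the properties of the cases (I) and (G) that we use.

\begin{lem}\label{count}
\begin{itemize}
\item[(a)] Let $x,y$ be states or vertices of $V$. The number of $x'$ with prescribed positions $\delta(x,x')$ and $\delta(x',y)$ is finite, and depends on $(x,y)$ only through $\delta(x,y)$.
\item[(b)] There are a finite set $\Theta$ and surjective maps $\theta_\om:E\to\Theta$, with $\theta_\om(x)$ locally constant in $\om$, having the following property. The number of $y\in E$ with prescribed values of $\delta(x,y)$, $\theta_\om(y)$ and $h_\om(y)-h_\om(x)$ depends on $(x,\om)$ only through $\theta_\om(x)$.
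\item[(c)] The set $\mathcal S=\{\delta(v,x):x\in E\}$ does not depend on $v\in V$. Each sphere of $E$ with center $v$ meets every closed sector with base $v$.
\end{itemize}
\end{lem}

\begin{proof}
In case (G), (a) is clear. Point (c) holds because $G$ is transitive on the sectors based in $V$. For (b), let $\theta_\om(x)$ be the $G$-orbit of $(x,\om)$. The group $G_o$ is transitive on $\Omega$, so $U$ has finitely many orbits in $\Omega$, and they are open. Moreover $h_\om(y)-h_\om(x)$ is a $G$-invariant function of $(x,y,\om)$.

In case (I), a position relative to $v$ amounts to a simplex of $\overline{\ka_+}$, which gives (c). Let $\theta_\om(x)$ be the simplex $h_\om(x)$ modulo $Q$. Consider chambers first. Then $\delta$ is the Weyl distance and (a) is proved in \cite{Pa1}. The chambers at Weyl distance $w$ from $x$ correspond bijectively to the galleries from $x$ of a fixed reduced type. The images of these galleries by $h_\om$ are counted step by step with the following rule. Among the $q_H+1$ chambers containing a panel sent into $H$, one is sent to the side of $H$ containing a translate of $-\ka_+$, and $q_H$ to the other side. This rule is invariant under $Q$, and (b) follows.

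For general simplices one counts the chambers containing them, whose number depends only on the type. For (a), choose chambers containing $x$ and $y$ whose Weyl distance depends only on $\delta(x,y)$. For (b), choose a chamber containing $x$ whose image is a prescribed alcove containing $h_\om(x)$. Both choices can be made inside an apartment, and they reduce the count to the previous one.
\end{proof}

By (a), $p_k(x,y)$ depends only on $\delta(x,y)$. Only finitely many positions occur at bounded distance, and every point of $\kX$ is at bounded distance from $E$. Irreducibility, used along a geodesic, therefore gives
\begin{equation}\label{chain}
p_k(x,y)\ge C^{-1-d(x,y)}\quad\text{for some }k\le C(1+d(x,y)).
\end{equation}
For each $a\in\Theta$ we fix a state $x_a$ such that the open set $\Omega_a=\{\om:\theta_\om(x_a)=a\}$ is nonempty. Then $\nu(\Omega_a)>0$. The following lemma is the reason why no moment assumption is needed.

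\begin{lem}\label{moment}
There is $\epsilon>0$ such that
$$\sup_{x,\om}\ \sum_{y}p(x,y)\,e^{-\ps\eta{h_\om(y)-h_\om(x)}+\epsilon d(x,y)}<\infty .$$
\end{lem}

\begin{proof}
By (b), the sum depends only on $a=\theta_\om(x)$. Taking $x=x_a$ and averaging over $\Omega_a$, we bound it by $C\sum_yp(x_a,y)\Xi_0(y)e^{\epsilon|\overline y|}$. Since $\ps\eta\la\ge c|\la|$ on $\overline{\ka_+}$, the function $\Xi_0(y)e^{\epsilon|\overline y|}$ is bounded for small $\epsilon$, by \eqref{Xi}.
\end{proof}

We can thus define a $\Theta\times\Theta$ matrix, holomorphic in the tube $|\Re z|<\epsilon$, by
$$M(z)_{ab}=\sum_{y:\,\theta_\om(y)=b}p(x,y)\,e^{\ps{z-\eta}{h_\om(y)-h_\om(x)}}\qquad(\theta_\om(x)=a).$$
For real $z$ it is nonnegative and irreducible. Let $e^{\Lambda(z)}$ be its Perron--Frobenius eigenvalue, which is analytic in $z$. Put $\varrho_0=e^{\Lambda(0)}$, and let $\psi>0$ satisfy $M(0)\psi=\varrho_0\psi$. The functions
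$$\phi_\om(x)=\psi(\theta_\om(x))\,e^{-\ps\eta{h_\om(x)}},\qquad F_0=\int_\Omega\phi_\om\,\nu(d\om)\asymp\Xi_0$$
are positive eigenfunctions of $A$ with eigenvalue $\varrho_0$. We shall see in Section \ref{secground} that $\varrho_0=\varrho$. Let $\pp^\om_x$ be the law of the chain $(Y_n)$ with kernel $p(y,y')\phi_\om(y')/(\varrho_0\phi_\om(y))$, starting from $x$. Lemma \ref{moment} and the Perron--Frobenius theorem give, for small real $z$ and uniformly in $x$, $\om$ and $n$,
\begin{equation}\label{jump}
\E^\om_x\big[e^{\epsilon d(x,Y_1)}\big]\le C,\qquad \E^\om_x\big[e^{\ps z{h_\om(Y_n)-h_\om(x)}}\big]\asymp e^{n(\Lambda(z)-\Lambda(0))}.
\end{equation}
By (b), the law of $(\theta_\om(Y_n),h_\om(Y_n)-h_\om(x))_{n\ge0}$ under $\pp_x^\om$ depends only on $\theta_\om(x)$.

\begin{prop}\label{flat}
We have $\nabla\Lambda(0)=0$ and $\operatorname{Hess}\Lambda(0)=\gamma^2\mathrm{Id}$ for some $\gamma>0$. Under $\pp^\om_x$, the process $S_n=h_\om(Y_n)$ can be coupled with a standard Brownian motion $B$ so that, for all $n\ge2$ and $u\ge0$,
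$$\pp\Big[\sup_{t\le n}|S_{[t]}-S_0-\gamma B_t|>C\log n+u\Big]\le Ce^{-cu}.$$
\end{prop}

\begin{proof}
Fix $x$ and a small real $z$. The row sums of $M(z)^n$ are $\asymp e^{n\Lambda(z)}$. Integrating over $\om$ we get $\E_x[\Xi_z(X_n)]\asymp e^{n\Lambda(z)}$. By \eqref{Xi}, $\Lambda$ is $W_0$-invariant. Since $W_0$ acts irreducibly on $\ka$, the gradient of $\Lambda$ at $0$ vanishes and its Hessian is a scalar $\gamma^2$.

The successive returns of the finite irreducible chain $\theta_\om(Y_n)$ to $a=\theta_\om(x)$ cut $S$ into i.i.d.\ cycles. Let $\tau$ be the duration of a cycle and $\xi$ its total displacement. The variable $\tau$ has an exponential moment. By \eqref{jump} and the Cauchy--Schwarz inequality, so does the maximal displacement during a cycle. For small $z$,
$$\E^\om_x\big[e^{\ps z\xi-\tau(\Lambda(z)-\Lambda(0))}\big]=1,$$
because the left side is the probability of return to $a$ for the stochastic matrix obtained from $M(z)$ by a Doob transform. Differentiating, we find that $\xi$ is centered with covariance $\gamma^2\,\E[\tau]\,\mathrm{Id}$.

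Suppose $\gamma=0$, so that $\xi=0$ almost surely. Any $y\in E$ can be reached from $x$. From $y$ one can return to the internal state $a$ with a displacement depending only on $\theta_\om(y)$. So $h_\om$ takes finitely many values on $E$, which is absurd. Hence $\gamma>0$.

We now apply \cite[Theorem 1]{BS}. For a process in $\R^r$ made of i.i.d.\ cycles, whose duration $\tau$ and maximal displacement have exponential moments and whose total displacement $\xi$ is centered, it gives precisely the stated inequality, with a Brownian motion of covariance $\operatorname{Cov}(\xi)/\E[\tau]$.
\end{proof}

\begin{lem}\label{La}
The law of $(\sigma(x,Y_n))_{n\ge0}$ under $\pp_x^\om$ depends only on $a=\theta_\om(x)$. We denote it by $\kL_a$.
\end{lem}

\begin{proof}
By (a) and induction, the law of $(\delta(x,X_k))_{k\le n}$ under $\pp_x$ depends only on $\delta(x,x)$, which is determined by $a$. In the same way, given this sequence, $X_n$ is uniform on its sphere with center $x$. Passing to $\pp_x^\om$ multiplies the probability of the sequence by the mean of $\varrho_0^{-n}\phi_\om/\phi_\om(x)$ on that sphere. By (b), this mean depends only on $a$ and $\delta(x,X_n)$.
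\end{proof}

\section{Random apartments}\label{secapt}

A subset of $\ka$ is called \emph{convex} here if it has nonempty interior and is an intersection of closed half-spaces bounded by walls. The \emph{hull} of a set is the intersection of such half-spaces containing it. A wall \emph{cuts} a convex set if it meets its interior. An \emph{embedding} of a convex set is the restriction of a chart. Recall that two charts which agree on a set agree on its hull. Recall also that any map from a set of alcoves to chambers of $\kX$ which preserves Weyl distances extends to a chart \cite[Theorem 5.73]{AB}. The following count underlies the construction of prouniform measures \cite{BFL,D}.

\begin{lem}\label{ext}
Let $Z\subset Z'$ be bounded convex sets. Each embedding of $Z$ has exactly $\prod q_H$ extensions to $Z'$, the product being over the walls which cut $Z'$ but not $Z$.
\end{lem}

\begin{proof}
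If $Z\ne Z'$, choose adjacent alcoves $\sfc'\subset Z$ and $\sfc\subset Z'$ with $\sfc\not\subset Z$. Their common wall $H$ does not cut $Z$. The hull of $Z\cup\sfc$ is cut by $H$, by the walls cutting $Z$, and by no other wall. Every alcove of $Z$ is closer to $\sfc'$ than to $\sfc$. So Weyl distances are preserved if we send $\sfc$ to any of the $q_H$ chambers adjacent to the image of $\sfc'$ along the relevant panel. Each choice gives exactly one embedding of the hull. We conclude by induction on the number of walls.
\end{proof}

Consequently there is a probability $\mm$ on the set of charts $\iota$ with $\iota(0)=o$ under which $\iota|_Z$ is uniformly distributed, for every bounded convex $Z\ni0$. If $Z\ni0$ is convex, $\sfc$ is an alcove and $\sfc'$ a chamber of $\kX$, then
\begin{equation}\label{cond}
\mm\big[\iota(\sfc)=\sfc'\ \big|\ \iota|_Z\big]\le\prod_{H\text{ separating }\sfc\text{ from }Z}q_H^{-1}.
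\end{equation}
For bounded $Z$ this is Lemma \ref{ext} applied to the hull of $Z\cup\sfc$. The general case follows by exhaustion and martingale convergence.

For $0\le j\le\ell$ set
$$K_j=-s_{i_1}\cdots s_{i_j}\overline{\ka_+},\qquad \om_j=\text{the class of }\iota(K_j),\qquad h_j=h_{\om_j}.$$
Thus $K_0=-\overline{\ka_+}$ and $K_\ell=\overline{\ka_+}$. The roots $\beta_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}$ enumerate $\kR^+$. On $K_j$, the root $\beta_m$ is nonnegative for $m\le j$ and nonpositive for $m>j$. Put
$$Z_j=\{y\in\ka:\ps{\beta_m}y\ge0\text{ for all }m\le j\}.$$
Then $\ka=Z_0\supset Z_1\supset\dots\supset Z_\ell$, and $Z_j$ contains $K_j,\dots,K_\ell$.

\begin{lem}\label{opp}
Under $\mm$, the law of $\om_0$ is $\nu$, and the law of $(\om_0,\om_\ell)$ is at most $C\,\nu\otimes\nu$.
\end{lem}

\begin{proof}
Let $\la\in Q\cap\ka_+$, and let $Z^-$, $Z^+$, $Z$ be the hulls of $\{-\la,0\}$, $\{0,\la\}$, $\{-\la,\la\}$. The embeddings of $Z^-$ and $Z^+$ sending $0$ to $o$ correspond bijectively to the vertices of $V_{\la^*}(o)$ and $V_\la(o)$. This gives the first claim.

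Let $n_0$ be the number of chambers containing $o$. By Lemma \ref{ext}, a bounded convex set containing $0$ has $n_0\prod q_H$ embeddings sending $0$ to $o$, the product being over the walls that cut it. No wall cuts both $Z^-$ and $Z^+$. So $Z$ has at least $N_{\la^*}N_\la/n_0$ such embeddings. Each is determined by $(\iota(-\la),\iota(\la))$. Every value of this pair therefore has probability at most $n_0/(N_{\la^*}N_\la)$.
\end{proof}

For $1\le j\le\ell$, the chambers $\om_{j-1}$ and $\om_j$ share a panel of type $i_j$. In the corresponding tree they are the two ends of a line through $\pr(o)$. Let $e_j(x)\ge0$ be the distance from $\pr(x)$ to this line. Let $D_j(x)$ be the abscissa of the point of the line closest to $\pr(x)$, counted from $\pr(o)$ and positively toward $\om_{j-1}$. The Busemann functions of $\om_{j-1}$ and $\om_j$ are $e_j-D_j$ and $e_j+D_j$. Hence, with $\kappa_j=\kappa_{\alpha_{i_j}}=\kappa_{\beta_j}$,
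\begin{equation}\label{tree}
\ps{\alpha_{i_j}}{h_{j-1}}=e_j-D_j,\qquad h_j=h_{j-1}+2D_j\,\alpha_{i_j},\qquad \ps\eta{h_j-h_{j-1}}=\kappa_jD_j .
\end{equation}

\begin{prop}\label{key}
For all $x\in\kX$ and $1\le j\le\ell$,
$$\mm\Big[e^{-\ps\eta{h_{j-1}(x)}}\ \Big|\ \iota|_{Z_j}\Big]\le C(1+|\overline x|)\,e^{-\ps\eta{h_j(x)}}.$$
\end{prop}

\begin{proof}
The restriction $\iota|_{Z_j}$ determines $h_j$ and the tree. By \eqref{tree} we must bound the conditional mean of $e^{\kappa_jD_j(x)}$. Since $D_j(x)\le|\overline x|$, it is enough to prove that
\begin{equation}\label{tail}
\mm\big[D_j(x)\ge t\ \big|\ \iota|_{Z_j}\big]\le Ce^{-\kappa_jt}
\end{equation}
for all $t>0$ such that the hyperplane $L=\{\ps{\beta_j}\cdot=-t\}$ is not a wall.

Let $\sfc\subset K_{j-1}$ be an alcove whose interior meets $L$. We determine the walls separating $\sfc$ from $Z_j$. For $m>j$, all walls orthogonal to $\beta_m$ cut $Z_j$. For $m\le j$, those at positive levels cut $Z_j$, and for $m<j$ the others leave $\sfc$ and $Z_j$ on the same side. What remains are the walls orthogonal to $\beta_j$ at levels in $(-t,0]$. In particular the hull of $Z_j\cup\sfc$ does not depend on the choice of $\sfc$.

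Now let $\iota,\iota'$ be two charts which agree on $Z_j$ and both satisfy $D_j(x)\ge t$. Both rays from $\pr(o)$ toward $\om_{j-1}$ follow the segment $[\pr(o),\pr(x)]$ over a length $t$. Take $y\in K_{j-1}\cap L$ and put $\Phi=K_{j-1}\cap K_j$. Then $\pr(\iota(y))=\pr(\iota'(y))$, which means that $\iota(y+\Phi)$ and $\iota'(y+\Phi)$ share a subpanel. A point of $K_{j-1}$ is determined by the radial part of its image. So $\iota=\iota'$ on a nonempty relatively open subset of $L\cap K_{j-1}$, hence on some alcove as above, hence on the common hull.

Thus, given $\iota|_{Z_j}$, the event $D_j(x)\ge t$ forces the value of $\iota(\sfc)$ for a fixed alcove $\sfc$ as above. Then \eqref{tail} follows from \eqref{cond}.
\end{proof}

\section{The radial part as a Pitman transform}\label{secpitman}

\begin{theo}\label{pitman}
Fix $x\in E$. Let $\om$ have law $\nu$, let $Y$ have law $\pp_x^\om$ given $\om$, and set $S_k=h_\om(Y_k)$. There are constants $c,C$, which may depend on $x$, such that for all $n\ge2$ and $u\ge0$,
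$$\pp\Big[\max_{k\le n}\big|\overline{Y_k}-\kP S(k)\big|>C\log n+u\Big]\le Ce^{-cu}.$$
\end{theo}

\begin{proof}
For $0\le j\le\ell$, let $\Q_j$ be the law of $(\iota,Y)$ when $\iota$ has law $\mm$ and $Y$ has law $\pp_x^{\om_j}$ given $\iota$. By Lemma \ref{opp} we may work under $\Q_0$, with $\om=\om_0$. Let $t\ge1+|\overline x|$, and consider the events
\begin{align*}
J&=\{d(Y_{k-1},Y_k)\le t\text{ for all }1\le k\le n\},\\
B_j&=\{D_j(Y_{k'})<D_j(Y_k)-t\text{ for some }k\le k'\le n\},\qquad 1\le j\le\ell,\\
B'&=\{\ps\eta{\overline{Y_k}-h_\ell(Y_k)}>t\text{ for some }k\le n\}.
\end{align*}
By \eqref{jump}, $\Q_0[J^c]\le Cne^{-\epsilon t}$. On $J$ we have $|\overline{Y_k}|\le2nt$ for all $k\le n$.

\smallskip
\emph{Step 1: the walk does not backtrack in the panel trees.} Both $\phi_{\om_{j-1}}$ and $\phi_{\om_j}$ are eigenfunctions with eigenvalue $\varrho_0$. So under $\Q_{j-1}$, given $\iota$, the sequence $(\phi_{\om_j}/\phi_{\om_{j-1}})(Y_k)$ is a positive martingale. By \eqref{tree} it is $\asymp e^{-\kappa_jD_j(Y_k)}$. Markov's inequality, applied to each pair $k\le k'$, gives
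$$\Q_{j-1}[B_j]\le Cn^2e^{-\kappa_jt}.$$
We transfer this bound to $\Q_0$. Up to time $n$, the density of $\Q_m$ with respect to $\mm\otimes\pp_x$ is $\asymp\varrho_0^{-n}e^{-\ps\eta{h_m(Y_n)}}$. The event $B_j\cap J$ depends on $\iota$ only through $\om_{j-1}$ and $\om_j$. So it depends only on $\iota|_{Z_m}$ and the path, for each $m\le j-1$. Fixing the path and applying Proposition \ref{key}, we get
$$\Q_{m-1}[B_j\cap J]\le Cnt\,\Q_m[B_j\cap J]\qquad(1\le m\le j-1).$$
Hence $\Q_0[B_j\cap J]\le C(nt)^{\ell}n^2e^{-\kappa_jt}$.

\smallskip
\emph{Step 2: from $\om_\ell$ one sees the radial part.} For any $y\in\kX$, Markov's inequality and \eqref{Xi} give
$$\nu\{\om':\ps\eta{\overline y-h_{\om'}(y)}>t\}\le e^{-t+\ps\eta{\overline y}}\,\Xi_0(y)\le Ce^{-t}\,\Pi(\overline y).$$
By Lemma \ref{opp}, the law of $(\om_\ell,Y)$ under $\Q_0$ is at most $C$ times the product of $\nu$ and the law of $Y$. Hence $\Q_0[B'\cap J]\le Cn(nt)^\ell e^{-t}$.

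\smallskip
\emph{Step 3: a reflection problem.} Suppose that $J$ holds and $B_j$ fails. Put $b_k=\ps{\alpha_{i_j}}{h_{j-1}(Y_k)}$, and recall that $D_j(Y_k)=e_j(Y_k)-b_k$. For $m\le k\le n$,
$$D_j(Y_k)\ge D_j(Y_m)-t\ge-b_m-t .$$
Conversely, let $m\le k$ be the last index such that $m=0$ or $D_j(Y_m)\ne D_j(Y_{m-1})$. If $m>0$, the geodesic of the tree from $\pr(Y_{m-1})$ to $\pr(Y_m)$ meets the line, so $e_j(Y_m)\le t$. If $m=0$, then $e_j(Y_m)\le|\overline x|\le t$. In both cases $D_j(Y_k)=D_j(Y_m)\le t-b_m$. We have shown that
$$\Big|D_j(Y_k)+\min_{m\le k}b_m\Big|\le t\qquad(k\le n).$$
By \eqref{tree}, the paths $h_j(Y)$ and $\kP_{i_j}(h_{j-1}(Y))$ are thus within $2t$ of each other up to time $n$.

If $J$ holds and all the $B_j$ fail, the Lipschitz property of the $\kP_i$ now yields $|h_\ell(Y_k)-\kP S(k)|\le3^\ell t$ for $k\le n$. If $B'$ fails too, then $|\overline{Y_k}-h_\ell(Y_k)|\le Ct$, by \eqref{dom} and the fact that $\eta\in\ka_+$. Altogether,
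$$\Q_0\Big[\max_{k\le n}\big|\overline{Y_k}-\kP S(k)\big|>Ct\Big]\le Cn^{\ell+2}e^{-ct}.$$
The theorem follows by taking $t=C'\log n+c'u$, with $C'$ large and $c'$ small.
\end{proof}

\section{Ground states}\label{secground}

We now show that every $f$-random walk is a mixture of $\phi_\om$-random walks.

\begin{lem}\label{radius}
We have $\varrho_0=\varrho$. In particular, if $E=V$, then $\varrho=\sum_yp(o,y)P_{\overline y}(0)$.
\end{lem}

\begin{proof}
The eigenvalue of a positive eigenfunction is at least $\varrho$, so $\varrho_0\ge\varrho$. Fix $x\in E$ and $\epsilon'>0$. By Theorem \ref{pitman} and Proposition \ref{flat}, for large $n$ the event $d(x,Y_n)\le\epsilon'n$ has probability at least $1/2$ under $\int\pp_x^\om\,\nu(d\om)$. Since $\Xi_0$ is bounded, this gives $\pp_x[d(x,X_n)\le\epsilon'n]\ge c\varrho_0^n$. By \eqref{chain},
$$\sum_{k\le C(1+\epsilon'n)}p_{n+k}(x,x)\ge c\,\varrho_0^n\,C^{-\epsilon'n}.$$
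Each term on the left is at most $\varrho^n$. Letting $n\to\infty$ and then $\epsilon'\to0$, we get $\varrho\ge\varrho_0$. If $E=V$, then $\Theta$ is a point, and the formula follows by integrating the definition of $M(0)$ against $\nu$.
\end{proof}

\begin{prop}\label{ground}
Every ground state has the form $f=\int\phi_\om\,m(d\om)$, for some finite positive measure $m$ on $\Omega$.
\end{prop}

\begin{proof}
By \eqref{chain}, every ground state satisfies Harnack's inequality $f(y)\le C^{1+d(x,y)}f(x)$.

\smallskip
\emph{Step 1: radial ground states.} For a function $g$ on $\mathcal S$ and $v\in V$, put $g_v=g(\delta(v,\cdot))$. By Lemma \ref{count}(a), $A$ induces an irreducible Markov kernel on $\mathcal S$ which does not depend on $v$. Let $\kC$ be the cone of those $g$ for which $g_v$ is a ground state. Let $R_v$ be the operator of averaging over the spheres with center $v$. By (a) again, $A$ and its transpose preserve the functions which are constant on these spheres, so $R_vA=AR_v$. In particular $R_oF_0=g^0_o$ for some $g^0\in\kC$, and by \eqref{Xi},
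\begin{equation}\label{g0}
g^0_v(x)\asymp e^{-\ps\eta{\sigma(v,x)}}\,\Pi(\sigma(v,x)).
\end{equation}

We claim that $\kC$ consists of the multiples of $g^0$. By Martin's representation theorem \cite[Chapter 7]{Wo}, it suffices to treat a minimal $g\in\kC$. By Lemma \ref{count}(c), any two elements of $\mathcal S$ have representatives in a common sector. Harnack's inequality therefore gives
\begin{equation}\label{harn}
g_v(x)\le C^{1+|\sigma(v,x)-\sigma(v',x')|}\,g_{v'}(x')\qquad(v,v'\in V,\ x,x'\in E).
\end{equation}
Let $A_\la$ be the operator on $V$ which averages over $V_\la(v)$. By (a), the mean of $g_{v'}$ over $v'\in V_\la(v)$ equals $g'_v$, for some $g'\in\kC$ independent of $v$. By \eqref{harn}, $g'/g$ is bounded. Minimality gives $g'=c_\la g$ for some constant $c_\la$.

Fix $x\in E$. We have just seen that $v\mapsto g_v(x)$ is a positive eigenfunction of every $A_\la$, with eigenvalue $c_\la$. Let $A'$ be the operator which averages over a large ball of $V$. For $0<\epsilon'<1$, the operator $(1-\epsilon')A_\la+\epsilon'A'$ defines an invariant random walk on $V$. Its eigenvalue on our function is at least its spectral radius, which is given by Lemma \ref{radius}. Letting $\epsilon'\to0$, we obtain $c_\la\ge P_\la(0)$.

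Given $y\in E$, choose $\la\in Q^+$ with $\la^*$ at bounded distance from $\overline y$. For $v\in V_\la(o)$, the vector $\sigma(v,x)$ is also at bounded distance from $\overline y$. Averaging \eqref{harn} over these $v$, we get $g_o(y)\ge c\,c_\la\,g_o(x)\ge c\,P_\la(0)\,g_o(x)$. By \eqref{Xi} and \eqref{g0}, $g$ dominates a positive multiple of $g^0$. By minimality it is proportional to $g^0$, and the claim is proved.

\smallskip
\emph{Step 2: a lower bound.} Let $f$ be any ground state. For $v\in V$, let $\tilde f(v)$ be the sum of $f$ over the states within distance $C_0$ of $v$, where $C_0$ is large enough for these sums to be nonempty. By Step 1, $R_vf=k_v\,g_v^0$ for some constant $k_v$. By (a), the sum of $\tilde f$ over $V_\la(v)$ is unchanged if $f$ is replaced by $R_vf$. The case $\la=0$ gives $k_v\asymp\tilde f(v)$. Hence, by \eqref{g0}, uniformly in $v$ and $\la$,
\begin{equation}\label{mean}
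e^{-\ps\eta\la}\sum_{y\in V_\la(v)}\tilde f(y)\asymp\Pi(\la)\,\tilde f(v).
\end{equation}
Let $\mathcal B\subset\mathcal B'$ be distinct concentric closed balls of positive radius in $\ka_+$. For $y\in V$ choose $\om(y)$ with $y\in[o,\om(y))$, and put
$$m_n=n^{-r-\ell}\sum_{y\in V:\ \overline y\in n\mathcal B}e^{-\ps\eta{\overline y}}\,\tilde f(y)\,\mathrm{Dirac}_{\om(y)}.$$
By \eqref{mean}, the mass of $m_n$ is $\asymp\tilde f(o)$ for large $n$. So a subsequence converges weakly to some $m\neq0$. Fix $v\in V$. For large $n$ and $\overline y\in n\mathcal B$ we have $\sigma(v,y)\in n\mathcal B'$. Moreover \eqref{deep} and $\eta^*=\eta$ give $\ps\eta{h_{\om(y)}(v)}=\ps\eta{\sigma(v,y)-\overline y}$. Therefore, by \eqref{mean},
$$\int e^{-\ps\eta{h_\om(v)}}m_n(d\om)\le n^{-r-\ell}\sum_{y\in V:\ \sigma(v,y)\in n\mathcal B'}e^{-\ps\eta{\sigma(v,y)}}\tilde f(y)\le C\tilde f(v),$$
with $C$ independent of $v$. We pass to the limit and use Harnack's inequality. This gives $\int\phi_\om\,m(d\om)\le Cf$ on $E$.

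\smallskip
\emph{Step 3: conclusion.} The set of measures $m$ with $\int\phi_\om\,m(d\om)\le f$ is weakly compact. Choose one of maximal mass. By irreducibility, the difference between the two sides is either zero or a ground state. In the second case Step 2 would allow us to increase the mass.
\end{proof}

\section{Strong approximation by the intrinsic BM}\label{secmain}

Recall that $\gamma>0$ is defined by $\operatorname{Hess}\Lambda(0)=\gamma^2\mathrm{Id}$.

\begin{theo}\label{main}
Consider any invariant random walk on a thick, locally finite, regular affine building of irreducible type. There are constants $c,C,c_0>0$ such that the following holds for every ground state $f$ and every $x\in E$. Let $Y$ denote the $f$-random walk starting from $x$, and $I$ the intrinsic BM starting from $0$.
\begin{itemize}
\item[(i)] There is a coupling of $Y$ and $I$ such that, for all $n\ge2$ and $u\ge0$,
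$$\pp\Big[\sup_{t\le n}\big|\sigma(x,Y_{[t]})-\gamma I_t\big|>C\log n+u\Big]\le Ce^{-cu}.$$
In particular $\overline{Y_{[t]}}=\gamma I_t+O(\log t)$ almost surely, and $(\overline{Y_{[Nt]}}/\sqrt N)_{t\ge0}$ converges in law in $\mathbb D(\R^+,\overline{\ka_+})$ toward $\gamma I$.
\item[(ii)] Uniformly over all couplings of $Y$ and $I$,
$$\lim_{n\to\infty}\pp\Big[\max_{k\le n}\big|\sigma(x,Y_k)-\gamma I_k\big|\le c_0\log n\Big]=0 .$$
\end{itemize}
\end{theo}

\begin{proof}
By Proposition \ref{ground}, the law of $Y$ is $\int\pp_x^\om\,\phi_\om(x)f(x)^{-1}m(d\om)$. By Lemma \ref{La}, the law of $(\sigma(x,Y_k))_{k\ge0}$ is then a convex combination of the finitely many laws $\kL_a$.

\smallskip
\emph{Proof of} (i). It suffices to couple each $\kL_a$ with $I$. One then mixes these couplings and samples $Y$ from its conditional law given $(\sigma(x,Y_k))_{k\ge 0}$.

Let $\om$ have law $\nu(\cdot\mid\Omega_a)$, and let $Y$ have law $\pp^\om_{x_a}$ given $\om$. Then $(\sigma(x_a,Y_k))_{k\ge0}$ has law $\kL_a$. The bound of Theorem \ref{pitman} holds with its right side divided by $\nu(\Omega_a)$. The law of $S-S_0$ does not depend on $\om\in\Omega_a$. We sample $B$ from its conditional law given $S-S_0$ in the coupling of Proposition \ref{flat}, and we put $I=\kP B$. This is an intrinsic BM. The map $\kP$ is positively homogeneous and $3^\ell$-Lipschitz, and it commutes with the extension of a sequence to a step function. So for $t\le n$,
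$$\big|\sigma(x_a,Y_{[t]})-\gamma I_t\big|\le C+\max_{k\le n}\big|\overline{Y_k}-\kP S(k)\big|+3^\ell\sup_{t'\le n}\big|S_{[t']}-S_0-\gamma B_{t'}\big|.$$
This proves the inequality. The other two assertions follow from the Borel--Cantelli lemma and Brownian scaling, since $|\overline{Y_k}-\sigma(x,Y_k)|\le|\overline x|$.

\smallskip
\emph{Proof of} (ii). We first check that $\Lambda$ is not quadratic near $0$. Otherwise, by analytic continuation, $\varrho\,e^{\gamma^2\ps zz/2}$ would be an eigenvalue of $M(z)$ in the whole tube. The values of $h_\om$ on $E$ lie in a lattice, so there is $\zeta\in\ka\smallsetminus\{0\}$ with $M(ik\zeta)=M(0)$ for all integers $k$. Then $M(0)$ would have infinitely many eigenvalues, which is impossible. We can therefore fix a small real $z$ such that
$$0\le\Lambda(z)-\Lambda(0)\ne\gamma^2|z|^2/2 .$$

Let $m=\lceil\epsilon'\log n\rceil$, with $\epsilon'>0$ to be chosen small. Let $\mathcal K$ be the set of multiples of $m$ in $[n/2,n-m]$. For a path $g$ put
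$$T(g)=\frac1{|\mathcal K|}\sum_{k\in\mathcal K}e^{\ps z{g(k+m)-g(k)}}.$$
Then $|\log T(g)-\log T(g')|\le2|z|\max_{k\le n}|g(k)-g'(k)|$. So it is enough to prove that, with probability tending to one,
\begin{equation}\label{T}
T(\gamma I)\asymp e^{m\gamma^2|z|^2/2},\qquad T(\sigma(x,Y))\asymp e^{m(\Lambda(z)-\Lambda(0))}.
\end{equation}
These statements involve only the marginal laws, whence the uniformity.

By scaling, with probability tending to one $\gamma I$ stays at distance at least $2n^{1/4}$ from $\partial\ka_+$ during $[n/2,n]$. Its drift is then $O(n^{-1/4})$, so we may replace $I$ by its driving Brownian motion. The terms of $T$ become independent, with mean $e^{m\gamma^2|z|^2/2}$ and variance at most $e^{Cm}$. For small $\epsilon'$, Chebyshev's inequality gives the first half of \eqref{T}.

For the second half we may assume that $f=F_0$ and $x=x_a$, because $\kL_a$ has a bounded density with respect to the law of $\sigma(x,Y)$ in that case. We may also replace $\sigma(x,Y)$ by $\overline Y$. Let $G_k$ be the event that $\overline{Y_k}$ is at distance at least $n^{1/4}$ from $\partial\ka_+$. By (i) and \eqref{jump}, with probability tending to one $G_k$ holds for all $k\in\mathcal K$, and all jumps up to time $n$ have length at most $\log^2n$. Let $\xi_k$ be the term of index $k$ in $T(\overline Y)$, multiplied by the indicator that the $m$ jumps following time $k$ have length at most $\log^2 n$.

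On $G_k$, choose $v\in V$ at bounded distance from $Y_k$, and $\om$ with $o\in[v,\om)$. By \eqref{deep} and \eqref{Xi}, for large $n$ and all states $y$ within distance $m\log^2n$ of $Y_k$,
$$\overline y-\overline{Y_k}=h_\om(y)-h_\om(Y_k)+O(1),\qquad \frac{F_0(y)}{F_0(Y_k)}\asymp\frac{\phi_\om(y)}{\phi_\om(Y_k)}.$$
Up to bounded factors, the conditional moments of $\xi_k$ given $Y_0,\dots,Y_k$ can thus be computed under $\pp^\om_{Y_k}$, with $h_\om$ in place of the radial part. By \eqref{jump} and the Cauchy--Schwarz inequality, removing the indicator changes the mean by at most $e^{Cm-c\log^2n}$. So on $G_k$ the conditional mean of $\xi_k$ is $\asymp e^{m(\Lambda(z)-\Lambda(0))}\ge1$, and its conditional second moment is at most $Ce^{Cm}$. The martingale
$$\sum_{k\in\mathcal K}1_{G_k}\big(\xi_k-\E[\xi_k\mid Y_0,\dots,Y_k]\big)$$
therefore has variance at most $C|\mathcal K|e^{Cm}$, which is $o(|\mathcal K|^2)$ for small $\epsilon'$. Chebyshev's inequality gives the second half of \eqref{T}.
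\end{proof}

\begin{rem}
\emph{For an isotropic walk on all the vertices of a building of type $\tilde A_r$, one has $e^{\Lambda(z)}=\sum_yp(o,y)P_{\overline y}(z)$ and $F_0(x)=\mathrm{const}\cdot P_{\overline x}(0)$. So the last assertion of (i) contains Theorem 6.1 of \cite{S}. Two situations are outside the scope of Theorem \ref{main}. One is that of measures on $G$ which are not bi-invariant under a compact open subgroup, such as measures carried by a lattice. The other is the regime of \cite[Section 5]{S}, where the radial part is measured from a vertex at distance of order $\sqrt N$ from the starting point.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko, K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem{ABJ} J.-Ph. Anker, Ph. Bougerol, T. Jeulin, \emph{The infinite Brownian loop on a symmetric space}, Rev. Mat. Iberoamericana 18 (2002), 41--97.

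\bibitem{AST} J.-Ph. Anker, B. Schapira, B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings of type $\tilde A_r$}, arXiv:math/0612385; see also arXiv:2312.01781.

\bibitem{BFL} U. Bader, A. Furman, J. L\'ecureux, \emph{Normal subgroup theorem for groups acting on $\tilde A_2$-buildings}, arXiv:2310.13472.

\bibitem{BS} E. Bashtova, A. Shashkin, \emph{Strong Gaussian approximation for cumulative processes}, Stochastic Process. Appl. 150 (2022), 1--18; arXiv:2006.09583.

\bibitem{BBO} Ph. Biane, Ph. Bougerol, N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. 130 (2005), 127--167.

\bibitem{Bo} Ph. Bougerol, \emph{The Matsumoto and Yor process and infinite dimensional hyperbolic space}, arXiv:1408.2108.

\bibitem{BJ1} Ph. Bougerol, T. Jeulin, \emph{Brownian bridge on hyperbolic spaces and on homogeneous trees}, Probab. Theory Related Fields 115 (1999), 95--120.

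\bibitem{BJ2} Ph. Bougerol, T. Jeulin, \emph{Paths in Weyl chambers and random matrices}, Probab. Theory Related Fields 124 (2002), 517--543.

\bibitem{D} A. Derimay, \emph{Poisson boundaries of building lattices and rigidity with hyperbolic-like targets}, arXiv:2505.02855.

\bibitem{ER} P. Erd\H os, A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. 23 (1970), 103--111.

\bibitem{F} H. Furstenberg, \emph{Translation-invariant cones of functions on semi-simple Lie groups}, Bull. Amer. Math. Soc. 71 (1965), 271--326.

\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.

\bibitem{Pa1} J. Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra 297 (2006), 1--49.

\bibitem{Pa2} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. 253 (2006), 571--606.

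\bibitem{Pa3} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier 57 (2007), 379--419.

\bibitem{Pa4} J. Parkinson, \emph{Buildings, groups of Lie type, and random walks}, arXiv:1803.10880.

\bibitem{PS} J. Parkinson, B. Schapira, \emph{A local limit theorem for random walks on the chambers of $\tilde A_2$ buildings}, arXiv:0912.1301.

\bibitem{RT} B. R\'emy, B. Trojan, \emph{Martin compactifications of affine buildings}, arXiv:2105.14807.

\bibitem{Ro} M. Ronan, \emph{Lectures on buildings}, Academic Press, 1989.

\bibitem{S} B. Schapira, \emph{Random walk on a building of type $\tilde A_r$ and Brownian motion of the Weyl chamber}, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009), 289--301; arXiv:math/0611529.

\bibitem{T} B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings}, arXiv:1310.2288.

\bibitem{We} R. M. Weiss, \emph{The structure of affine buildings}, Ann. of Math. Studies 168, Princeton Univ. Press, 2009.

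\bibitem{Wo} W. Woess, \emph{Denumerable Markov chains}, European Math. Soc., 2009.

\end{thebibliography}

\end{document}
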